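\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{abstract}
A recent theorem of Okamura gives the Hausdorff dimension of the measure induced by the conjugacy between two hyperbolic piecewise linear fractional maps as a quotient of two integrals against a stationary distribution.
We give a short and self-contained proof of this theorem which uses no ergodic theorem and no martingales.
Its main step is a variance bound for finite sums, obtained from the parallelogram law.
The uniqueness of the stationary distribution, and the fact that the conjugacy is either linear fractional or singular, follow quickly from the same lemmas.
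\end{abstract}

\title[An elementary proof of a dimension formula]{An elementary proof of the dimension formula for conjugacies between piecewise linear fractional maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conjugate equations, piecewise linear fractional maps, Hausdorff dimension, stationary measures, law of large numbers}
\subjclass[2020]{Primary 37E05, 28A80; Secondary 39B12, 60F15}
\maketitle

\section{Introduction}\label{sec:intro}

Divide $[0,1]$ into $N \ge 2$ consecutive intervals in two ways, and let $f_0, \dots, f_{N-1}$ and $g_0, \dots, g_{N-1}$ be increasing linear fractional maps of $[0,1]$ onto the pieces of the first and of the second division.
The subject of this paper is the increasing homeomorphism $\varphi$ of $[0,1]$ which solves the conjugate equation
\begin{equation}\label{eq:conj}
g_i \circ \varphi = \varphi \circ f_i, \ \ \ 0 \le i \le N-1.
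\end{equation}
Such equations go back to de Rham \cite{dR57}.
In dynamical terms, $\varphi$ conjugates the interval map with inverse branches $f_i$ (the source) to the one with inverse branches $g_i$ (the target).
Its irregularity can be measured by the Hausdorff dimension of the Stieltjes measure $\mu_{\varphi} = d\varphi$.

For general expanding maps, the alternative between smooth and singular conjugacies is studied in \cite{JKPS09}, and dimensions of ergodic measures are related to entropies and Lyapunov exponents in \cite{HR92}.
For linear fractional targets and the dyadic source, bounds for $\dim_H \mu_{\varphi}$ were found in \cite{O14}.
Okamura \cite[Theorem 1.1]{O26} has now determined $\dim_H \mu_{\varphi}$ whenever both families are hyperbolic, in terms of a stationary distribution $\nu$ of an explicit Markov chain.

The proof in \cite{O26}, which is the only earlier proof known to us, goes through ergodic theory.
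An invariant density for the target map is built from $\nu$, and ergodicity is derived from the martingale convergence theorem.
Birkhoff's theorem, applied to logarithmic derivatives, then gives the decay rates of the masses and of the lengths of cylinder intervals.
These rates come out as integrals over $[0,1]$, one of which involves $\varphi^{-1}$, and an auxiliary coboundary is constructed to turn them into integrals against $\nu$.

We prove the whole theorem without these four steps.
The idea is to estimate just the mean and the variance of the logarithmic size of a cylinder of level $n$.
With suitable weights on the cylinders, the chain rule for entropy shows that the mean is $n$ times the required integral, up to a bounded error.
For the variance, cut a word of length $2n$ into halves.
By bounded distortion, the joint law of the halves dominates a fixed multiple of the product law, so their contributions cannot be almost perfectly correlated.
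Doubling $n$ therefore multiplies the standard deviation by at most a fixed $\theta < 2$, again up to a bounded error, and this is enough for almost sure convergence.

Several ingredients are borrowed.
The duality in Lemma \ref{lem:dual}, the invariant intervals in Lemma \ref{lem:Y} and the use of Krylov--Bogolyubov averaging to obtain $\nu$ are from \cite{O26}, and we include proofs of them; for dual maps in general, see Schweiger \cite{S95}.
The computation of the mean is the one behind Blackwell's entropy formula \cite{B57}.
Comparing variances at times $n$ and $2n$ is a known device for weakly dependent sequences; see Ibragimov \cite{I75} and Bradley \cite{B81}.
The passage from cylinders to dimension is the usual covering and mass distribution argument \cite[Chapter 1]{BP17}.
What we add is the observation that the doubling device can replace all of the ergodic theory in this problem.
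Other possible approaches are discussed in Remark \ref{rem:related}.

\subsection{Framework and main results}

Our notation is mostly that of \cite{O26}.
Put $\mathcal{I}_N \coloneqq \{0, \dots, N-1\}$.
An \textit{LF system} is a family $h = \{h_i\}_{i \in \mathcal{I}_N}$ of maps $h_i (x) = (a_i x + b_i)/(c_i x + 1)$ on $[0,1]$ with
\[ c_i > -1, \ \ \ 0 < a_i - b_i c_i \le \min\{1, (1 + c_i)^2\}, \ \ \ h_i (1) = b_{i+1}, \ \ \ b_0 = 0, \ \ b_N \coloneqq 1. \]
In particular, $h_i$ is an increasing homeomorphism of $[0,1]$ onto $[b_i, b_{i+1}]$.
The system is \textit{hyperbolic} if both $h_0^{\prime} (0) = a_0$ and $h_{N-1}^{\prime} (1) = (1 - b_{N-1})/(1 + c_{N-1})$ are less than $1$.

For $y > -1$, let $m_y$ be the probability measure on $[0,1]$ with distribution function and density
\[ \psi_y (x) \coloneqq \frac{(1+y) x}{1 + yx}, \ \ \ k(y,x) \coloneqq \frac{1+y}{(1+yx)^2}. \]
Note that $m_0$ is the Lebesgue measure $\ell$.
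The weights and the \textit{dual maps} of $h$ are
\[ G_i^h (y) \coloneqq m_y ([b_i, b_{i+1}]) = \frac{(b_{i+1} - b_i)(1+y)}{(1 + b_i y)(1 + b_{i+1} y)}, \ \ \ H_i^h (y) \coloneqq \frac{a_i y + c_i}{b_i y + 1}. \]
When $h$ is hyperbolic, each $H_i^h$ has exactly one fixed point $e_i^h$ in $(-1, +\infty)$, and the smallest interval $Y^h$ containing $0, e_0^h, \dots, e_{N-1}^h$ is mapped into itself by all dual maps (Lemma \ref{lem:Y}).

For a word $\sigma = \sigma_1 \cdots \sigma_n$ over $\mathcal{I}_N$, write $|\sigma| \coloneqq n$ and $h_{\sigma} \coloneqq h_{\sigma_1} \circ \cdots \circ h_{\sigma_n}$; the empty word gives the identity.
Let $f$ and $g$ be hyperbolic LF systems.
The intervals $J(\sigma) \coloneqq f_{\sigma} ([0,1))$ with $|\sigma| = n$ partition $[0,1)$.
We call them the cylinders of level $n$, and write $J_n (x)$ for the one containing $x$.
Equation \eqref{eq:conj} has exactly one continuous strictly increasing solution $\varphi : [0,1] \to [0,1]$ (Subsection \ref{subsec:conj}), and $\dim_H \mu_{\varphi}$ means the infimum of $\dim_H K$ over Borel sets $K$ with $\mu_{\varphi} (K) = 1$.

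On continuous functions on $Y \coloneqq Y^g \times Y^f$, define the Markov operator
\[ Pu (y,w) \coloneqq \sum_{i \in \mathcal{I}_N} G_i^g (y) \, u \big( H_i^g (y), H_i^f (w) \big). \]
A Borel probability measure $\nu$ on $Y$ is \textit{stationary} if $\int Pu \, d\nu = \int u \, d\nu$ for all continuous $u$.
The two integrands in the dimension formula are
\[ S(y) \coloneqq - \sum_{i \in \mathcal{I}_N} G_i^g (y) \log G_i^g (y), \ \ \ \Lambda (y,w) \coloneqq - \sum_{i \in \mathcal{I}_N} G_i^g (y) \log G_i^f (w), \]
both regarded as functions on $Y$.

\begin{Thm}[{\cite[Theorem 1.1]{O26}}]\label{thm:dim}
The following hold for all hyperbolic LF systems $f$ and $g$.\\
(1) A stationary measure exists.\\
(2) Let $\nu$ be any stationary measure, and put $\lambda_g \coloneqq \int S \, d\nu$ and $\lambda_f \coloneqq \int \Lambda \, d\nu$.
For $\mu_{\varphi}$-almost every $x$,
\begin{equation}\label{eq:limits}
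\lim_{n \to \infty} \frac{- \log \mu_{\varphi} (J_n (x))}{n} = \lambda_g, \ \ \ \lim_{n \to \infty} \frac{- \log \ell (J_n (x))}{n} = \lambda_f.
\end{equation}
Moreover,
\begin{equation}\label{eq:dim}
\dim_H \mu_{\varphi} = \frac{\lambda_g}{\lambda_f} = 1 + \frac{1}{\lambda_f} \int_Y \sum_{i \in \mathcal{I}_N} G_i^g (y) \log \frac{G_i^f (w)}{G_i^g (y)} \, \nu (dy \, dw).
\end{equation}
\end{Thm}

Our lemmas also yield two accompanying results, \cite[Remark 7.4 (2) and Theorem 1.2]{O26}.
Since $\psi_s$ multiplies the odds $x/(1-x)$ by $1+s$, the condition $\psi_{s_0} (f_0 (1)) = g_0 (1)$ determines a number $s_0 > -1$.

\begin{Cor}\label{cor:sing}
The following hold for all hyperbolic LF systems $f$ and $g$.\\
(1) There is only one stationary measure.\\
(2) If $\psi_{s_0}$ solves \eqref{eq:conj}, then $\mu_{\varphi} = m_{s_0}$.
If it does not, then $\dim_H \mu_{\varphi} < 1$, and so $\mu_{\varphi}$ is singular.
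\end{Cor}

Section \ref{sec:pre} collects the facts about LF systems which we need.
Theorem \ref{thm:dim} is proved in Section \ref{sec:dim} and Corollary \ref{cor:sing} in Section \ref{sec:sing}.
Section \ref{sec:rem} contains two remarks.

\section{Preliminaries}\label{sec:pre}

\subsection{Dual maps}

For an LF system $h$, a word $\sigma = \sigma_1 \cdots \sigma_n$ and $y > -1$, put
\[ G_{\sigma}^h (y) \coloneqq m_y \big( h_{\sigma} ([0,1]) \big), \ \ \ H_{\sigma}^h \coloneqq H_{\sigma_n}^h \circ \cdots \circ H_{\sigma_1}^h. \]
For each $n$, the functions $G_{\sigma}^h$ with $|\sigma| = n$ are positive and continuous, and they add up to $1$.
The superscript $h$ is dropped in the next two proofs.

\begin{Lem}\label{lem:dual}
The dual maps are increasing maps of $(-1, +\infty)$ into itself, and for all words $\sigma$, $\tau$ and all $y > -1$,
\begin{equation}\label{eq:cocycle}
G_{\sigma \tau}^h (y) = G_{\sigma}^h (y) \, G_{\tau}^h \big( H_{\sigma}^h (y) \big).
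\end{equation}
\end{Lem}

\begin{proof}
As $b_i y + 1 > 0$ and $a_i - b_i c_i > 0$, the map $H_i$ is increasing.
Expanding both sides, we find
\begin{equation}\label{eq:transpose}
(c_i x + 1)(1 + y \, h_i (x)) = (b_i y + 1)(1 + x \, H_i (y)), \ \ \ x \in [0,1].
\end{equation}
The case $x = 1$ gives $H_i (y) > -1$.
By \eqref{eq:transpose}, the density $h_i^{\prime} (x) \, k(y, h_i (x))$ of the measure $B \mapsto m_y (h_i (B))$ is proportional, as a function of $x$, to $(1 + x H_i (y))^{-2}$.
So this measure is a multiple of $m_{H_i (y)}$.
By iteration, $B \mapsto m_y (h_{\sigma} (B))$ is a multiple of $m_{H_{\sigma} (y)}$.
The choice $B = [0,1]$ shows that the factor is $G_{\sigma} (y)$, and $B = h_{\tau} ([0,1])$ gives \eqref{eq:cocycle}.
\end{proof}

\begin{Lem}\label{lem:Y}
If $h$ is hyperbolic, then each $H_i^h$ has exactly one fixed point $e_i^h$ in $(-1, +\infty)$, and $H_i^h (Y^h) \subset Y^h$.
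\end{Lem}

\begin{proof}
For $y > -1$, the difference $H_i (y) - y$ has the sign of the concave polynomial $Q(y) \coloneqq - b_i y^2 + (a_i - 1) y + c_i$.
It tends to $-\infty$ as $y \to +\infty$, because $b_i > 0$ for $i \ge 1$ and $a_0 < 1$.
It is positive just to the right of $-1$: the value $Q(-1) = (1 + c_i)(1 - b_{i+1})$ is positive unless $i = N-1$, in which case $Q(-1) = 0$ and $Q^{\prime} (-1) = b_{N-1} + c_{N-1} > 0$.
So $Q$ has a single zero $e_i$ in $(-1, +\infty)$, where it changes from positive to negative.
If $Y^h = [\alpha, \beta]$, then $-1 < \alpha \le e_i \le \beta$, and therefore $\alpha \le H_i (\alpha) \le H_i (\beta) \le \beta$.
\end{proof}

\subsection{Cylinders and the conjugacy}\label{subsec:conj}

{\it From now on, $f$ and $g$ are fixed hyperbolic LF systems, and $h$ stands for either of them.}
Let $C \ge 1$ be the ratio of the maximum to the minimum of the positive continuous function $k$ on the compact set $(Y^f \cup Y^g) \times [0,1]$.
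Integration over $h_{\sigma} ([0,1])$ gives, for every word $\sigma$,
\begin{equation}\label{eq:distortion}
G_{\sigma}^h (y) \le C \, G_{\sigma}^h (y^{\prime}), \ \ \ y, y^{\prime} \in Y^h.
\end{equation}

For completeness, we recall why $\varphi$ exists and is unique.
Choose $\kappa < 1$ with $G_i^h \le \kappa$ on $Y^h$ for all $i$ and both $h$.
By \eqref{eq:cocycle}, the interval $h_{\sigma} ([0,1])$ has length $G_{\sigma}^h (0) \le \kappa^{|\sigma|}$.
The intervals of each level lie in lexicographic order, so $f_{\sigma} (0) \mapsto g_{\sigma} (0)$ is an increasing bijection between dense subsets of $[0,1]$.
Its continuous extension solves \eqref{eq:conj}.
Conversely, for any solution, $g_0 (\varphi (1)) = g_1 (\varphi (0))$ is the only common point of the ranges of $g_0$ and $g_1$.
This forces $\varphi (0) = 0$ and $\varphi (1) = 1$, so $\varphi$ sends the endpoints of $f_{\sigma} ([0,1])$ to those of $g_{\sigma} ([0,1])$.
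Uniqueness follows, and we also obtain
\begin{equation}\label{eq:cylinder}
\mu_{\varphi} (J(\sigma)) = G_{\sigma}^g (0), \ \ \ \ell (J(\sigma)) = G_{\sigma}^f (0).
\end{equation}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

The argument rests on \eqref{eq:cocycle}, \eqref{eq:distortion} and \eqref{eq:cylinder}.
We use a stationary measure to put weights on words, compute the mean of $- \log G_{\sigma}^h (0)$ under these weights (Lemma \ref{lem:mean}), and bound its variance (Proposition \ref{prop:variance}).
Points of $Y$ are written $\xi = (y_g, y_f)$, and $H_{\sigma} (\xi) \coloneqq (H_{\sigma}^g (y_g), H_{\sigma}^f (y_f))$.
Induction with \eqref{eq:cocycle} gives
\begin{equation}\label{eq:Pn}
P^n u (\xi) = \sum_{|\sigma| = n} G_{\sigma}^g (y_g) \, u (H_{\sigma} (\xi)).
\end{equation}

\subsection{Stationary weights and the mean}

\begin{proof}[Proof of Theorem \ref{thm:dim} (1)]
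The probability measures $\nu_n$ defined by $\int u \, d\nu_n = n^{-1} \sum_{j=0}^{n-1} P^j u (0,0)$ satisfy $| \int (Pu - u) \, d\nu_n | \le 2 \max |u| / n$.
Since $Y$ is compact, they have a weak limit point, and it is stationary.
\end{proof}

{\it Fix any stationary measure $\nu$}, and put
\[ p(\sigma) \coloneqq \int_Y G_{\sigma}^g (y_g) \, \nu (d\xi). \]
On the words of each given length, $p$ is a probability vector.
Integrate \eqref{eq:cocycle} for $h = g$ and sum over $\tau$ or over $\sigma$; in the second case, use \eqref{eq:Pn} and stationarity.
The result is
\begin{equation}\label{eq:marginals}
\sum_{|\tau| = n} p(\sigma \tau) = p(\sigma), \ \ \ \sum_{|\sigma| = m} p(\sigma \tau) = p(\tau).
\end{equation}
By \eqref{eq:distortion}, $G_{\tau}^g \ge C^{-1} p(\tau)$ everywhere on $Y^g$, so \eqref{eq:cocycle} also gives
\begin{equation}\label{eq:lower}
p(\sigma \tau) \ge C^{-1} p(\sigma) \, p(\tau).
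\end{equation}

Call a real function $A$ on words \textit{almost additive with rate $\lambda$} if there is a constant $D$ such that, for all $\sigma$, $\tau$ and $n$,
\[ |A(\sigma \tau) - A(\sigma) - A(\tau)| \le D, \ \ \ \Big| \sum_{|\omega| = n} p(\omega) A(\omega) - n \lambda \Big| \le D. \]

\begin{Lem}\label{lem:mean}
The function $A^h (\sigma) \coloneqq - \log G_{\sigma}^h (0)$ is almost additive with rate $\lambda_h$.
\end{Lem}

\begin{proof}
By \eqref{eq:distortion}, $A^h (\sigma)$ is within $\log C$ of $- \log G_{\sigma}^h (y)$ for every $y \in Y^h$.
Together with \eqref{eq:cocycle} at $y = 0$, this gives the first inequality with $D = \log C$.
It also reduces the second one to the identity
\begin{equation}\label{eq:chain}
- \int_Y \sum_{|\sigma| = n} G_{\sigma}^g (y_g) \log G_{\sigma}^h (y_h) \, \nu (d\xi) = n \lambda_h.
\end{equation}
Both sides vanish for $n = 0$.
By \eqref{eq:cocycle}, applied to the words $\sigma i$, passing from $n$ to $n+1$ increases the left side by the integral of
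\[ - \sum_{|\sigma| = n} G_{\sigma}^g (y_g) \sum_{i \in \mathcal{I}_N} G_i^g \big( H_{\sigma}^g (y_g) \big) \log G_i^h \big( H_{\sigma}^h (y_h) \big). \]
This function is $P^n S$ if $h = g$ and $P^n \Lambda$ if $h = f$, so its integral is $\lambda_h$.
\end{proof}

\subsection{The variance}

Put $\theta \coloneqq (4 - 2/C)^{1/2} \in [\sqrt{2}, 2)$ and $\gamma \coloneqq \log_2 \theta \in [1/2, 1)$.

\begin{Prop}\label{prop:variance}
If $A$ is almost additive with rate $\lambda$, then
\[ \sum_{|\sigma| = n} \mu_{\varphi} (J(\sigma)) \, (A(\sigma) - n \lambda)^2 = O(n^{2 \gamma}). \]
\end{Prop}

By \eqref{eq:lower}, the difference of the values of $A$ on the two halves of a word has a large variance.
The parallelogram law leaves correspondingly less variance for their sum.

\begin{proof}
Let $v_n$ be the standard deviation of $A$ on the words of length $n$, weighted by $p$.
Draw a word $\sigma \tau$ with $|\sigma| = m$ and $|\tau| = n$ according to $p$, and put $U \coloneqq A(\sigma)$ and $V \coloneqq A(\tau)$.
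By \eqref{eq:marginals}, $U$ and $V$ have standard deviations $v_m$ and $v_n$.
The triangle inequality gives
\begin{equation}\label{eq:triangle}
v_{m+n} \le \Var (U + V)^{1/2} + D \le v_m + v_n + D.
\end{equation}
Now let $m = n$.
Then $U$ and $V$ have the same mean, and by \eqref{eq:lower},
\begin{align*}
\Var (U - V) &= \sum_{\sigma, \tau} p(\sigma \tau) \, (A(\sigma) - A(\tau))^2 \\
&\ge \frac{1}{C} \sum_{\sigma, \tau} p(\sigma) \, p(\tau) \, (A(\sigma) - A(\tau))^2 = \frac{2 v_n^2}{C}.
\end{align*}
Consequently $\Var (U + V) = 4 v_n^2 - \Var (U - V) \le \theta^2 v_n^2$, and \eqref{eq:triangle} improves to
\[ v_{2n} \le \theta v_n + D. \]
As $3 \theta > 4$, the numbers $t_n \coloneqq v_n + 3D$ satisfy $t_{m+n} \le t_m + t_n$ and $t_{2n} \le \theta t_n$.
Writing $n$ in base $2$, we get
\[ v_n \le t_n \le t_1 \sum_{0 \le j \le \log_2 n} \theta^j = O(n^{\gamma}). \]
Finally, $\mu_{\varphi} (J(\sigma)) \le C p(\sigma)$ by \eqref{eq:distortion} and \eqref{eq:cylinder}, so the sum in the statement is at most $C (v_n^2 + D^2)$.
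\end{proof}

\subsection{The limits and the dimension}

\begin{proof}[Proof of Theorem \ref{thm:dim} (2)]
Put $A_n^g (x) \coloneqq - \log \mu_{\varphi} (J_n (x))$ and $A_n^f (x) \coloneqq - \log \ell (J_n (x))$.
By \eqref{eq:cylinder}, Lemma \ref{lem:mean} and Proposition \ref{prop:variance},
\[ \int \big( A_n^h / n - \lambda_h \big)^2 \, d\mu_{\varphi} = O \big( n^{-2(1 - \gamma)} \big). \]
Let $n_j \coloneqq j^r$, where $r$ is an integer with $2r (1 - \gamma) > 1$.
Then $\sum_j (A_{n_j}^h / n_j - \lambda_h)^2$ has a finite integral, so $A_{n_j}^h / n_j \to \lambda_h$ almost surely.
Since $A_n^h (x)$ is nondecreasing in $n$ and $n_{j+1} / n_j \to 1$, the full sequence converges.
This is \eqref{eq:limits}.

Both $\lambda_f$ and $\lambda_g$ are positive, because $0 < G_i^h < 1$.
Fix $0 < \epsilon < \min\{\lambda_f, \lambda_g\}$, and consider the Borel sets
\[ E_m \coloneqq \big\{ x \in [0,1) : |A_n^h (x) - n \lambda_h| \le \epsilon n \text{ for all } n \ge m \text{ and both } h \big\}, \ \ \ m \ge 1. \]
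Their union has full measure by \eqref{eq:limits}.
For $n \ge m$, every cylinder of level $n$ which meets $E_m$ has mass at least $e^{-(\lambda_g + \epsilon) n}$ and length at most $e^{-(\lambda_f - \epsilon) n}$.
So $E_m$ is covered by at most $e^{(\lambda_g + \epsilon) n}$ intervals of this length, and
\[ \dim_H \mu_{\varphi} \le \sup_m \dim_H E_m \le \frac{\lambda_g + \epsilon}{\lambda_f - \epsilon}. \]

In the other direction, put $\delta_n \coloneqq e^{-(\lambda_f + \epsilon) n}$ and $d \coloneqq (\lambda_g - \epsilon)/(\lambda_f + \epsilon)$.
The same cylinders have length at least $\delta_n$ and mass at most $\delta_n^d$.
An interval $I$ with $\delta_{n+1} \le \ell (I) < \delta_n$ meets at most two of them, whence
\[ \mu_{\varphi} (I \cap E_m) \le 2 \delta_n^d \le 2 e^{\lambda_g} \, \ell (I)^d. \]
Given a Borel set $K$ of positive $\mu_{\varphi}$-measure, choose $m$ with $\mu_{\varphi} (K \cap E_m) > 0$.
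Any countable cover of $K$ by intervals $I$ with $0 < \ell (I) < \delta_m$ then satisfies $\sum \ell (I)^d \ge \mu_{\varphi} (K \cap E_m) / (2 e^{\lambda_g})$, so $\dim_H K \ge d$.

Letting $\epsilon \to 0$ in the two bounds proves the first equality in \eqref{eq:dim}.
The second one holds because the integrand there is $S - \Lambda$.
\end{proof}

\section{Proof of Corollary \ref{cor:sing}}\label{sec:sing}

For (1) we apply Proposition \ref{prop:variance} to another almost additive function, and for (2) we examine the case of equality in \eqref{eq:chain}.

\begin{proof}[Proof of Corollary \ref{cor:sing}]
(1) Taking the logarithmic derivative in $y$ of \eqref{eq:transpose} at $x = 1$ gives
\[ \frac{d}{dy} \log (1 + H_i^h (y)) = \frac{G_i^h (y)}{1+y}. \]
So, in the coordinates $\log (1 + y_g)$ and $\log (1 + y_f)$, the map $H_{\sigma}$ is $\kappa^{|\sigma|}$-Lipschitz on $Y$.
For a function $u$ on $Y$ which is Lipschitz in these coordinates, put
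\[ B(\sigma, \xi) \coloneqq \sum_{j=0}^{|\sigma| - 1} u \big( H_{\sigma_1 \cdots \sigma_j} (\xi) \big), \ \ \ A(\sigma) \coloneqq B(\sigma, (0,0)). \]
By summing a geometric series, we see that $|B(\sigma, \xi) - A(\sigma)|$ is bounded uniformly in $\sigma$ and $\xi$.
Furthermore, $A(\sigma \tau) = A(\sigma) + B(\tau, H_{\sigma} (0,0))$, and for any stationary $\nu$,
\[ \int_Y \sum_{|\sigma| = n} G_{\sigma}^g (y_g) \, B(\sigma, \xi) \, \nu (d\xi) = \sum_{j=0}^{n-1} \int_Y P^j u \, d\nu = n \int_Y u \, d\nu. \]
Hence $A$ is almost additive with rate $\int u \, d\nu$ for the weights $p$ given by $\nu$.
By Proposition \ref{prop:variance} and the Cauchy--Schwarz inequality,
\[ \int_Y u \, d\nu = \lim_{n \to \infty} \frac{1}{n} \sum_{|\sigma| = n} \mu_{\varphi} (J(\sigma)) A(\sigma). \]
The right side does not involve $\nu$, and Lipschitz functions are uniformly dense among the continuous functions on $Y$.

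(2) The first statement follows from the uniqueness of $\varphi$.
For the second, suppose that $\dim_H \mu_{\varphi} = 1$, that is, $\lambda_f = \lambda_g$.
Subtracting the two cases of \eqref{eq:chain} gives
\[ \int_Y \sum_{|\sigma| = n} G_{\sigma}^g (y) \log \frac{G_{\sigma}^g (y)}{G_{\sigma}^f (w)} \, \nu (dy \, dw) = 0, \ \ \ n \ge 1. \]
Each integrand is a relative entropy, so it is nonnegative and vanishes only where the two probability vectors agree.
As there are countably many $n$, some point $(y,w)$ satisfies $G_{\sigma}^g (y) = G_{\sigma}^f (w)$ for all words $\sigma$.
This says that the continuous functions $\psi_y \circ \varphi$ and $\psi_w$ have equal increments over every cylinder.
Both vanish at $0$, and the endpoints of cylinders are dense, so they coincide.
Comparing odds, we find $\varphi = \psi_s$ with $1 + s = (1+w)/(1+y)$, and $\varphi (f_0 (1)) = g_0 (1)$ gives $s = s_0$.
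Thus $\psi_{s_0}$ solves \eqref{eq:conj}.
\end{proof}

\section{Remarks}\label{sec:rem}

\begin{Rem}[A rate of convergence]
The proof of \eqref{eq:chain}, read at the point $(0,0)$ before integration, shows that $\int A_n^f \, d\mu_{\varphi} = \sum_{j<n} P^j \Lambda (0,0)$, and similarly for $A_n^g$ and $S$.
So, by Proposition \ref{prop:variance}, the finitely supported measures $\nu_n$ of Section \ref{sec:dim} satisfy
\[ \dim_H \mu_{\varphi} = \frac{\int S \, d\nu_n}{\int \Lambda \, d\nu_n} + O(n^{\gamma - 1}). \]
We do not claim that this exponent is sharp.
\end{Rem}

\begin{Rem}[Related results]\label{rem:related}
(1) The weights $p(\sigma)$ are the cylinder masses of the invariant measure $\widehat{\mu}$ of \cite{O26}.
In the language of mixing coefficients, \eqref{eq:lower} says that $\psi^{\prime} (1) > 0$, which is known to imply ergodicity \cite[Section 2.5]{B05}.
One could therefore deduce \eqref{eq:limits} from Lemma \ref{lem:mean} and a pointwise ergodic theorem.
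Proposition \ref{prop:variance} takes the place of both the proof of ergodicity and the ergodic theorem.\\
(2) Another route to \eqref{eq:limits} is to quote a uniqueness theorem for contractions chosen with place-dependent probabilities \cite{BDEG88}, followed by the strong law of Breiman \cite{B60} or Elton \cite{E87}.
The difficulty then lies in the quoted theorems.
Section \ref{sec:dim} needs neither the contraction of the dual maps nor the uniqueness of $\nu$, and the latter is obtained afterwards.\\
(3) By \eqref{eq:cocycle} and \eqref{eq:distortion}, $\mu_{\varphi}$ is quasi-Bernoulli with respect to the cylinders.
Heurteaux \cite{H98, H07} studies the dimensions of such measures through the differentiability of their $L^q$-spectra.
Here the first two moments suffice.\\
(4) Hyperbolicity is needed for \eqref{eq:distortion}, so our argument does not extend to the parabolic case treated in \cite[Theorem 1.3]{O26}.
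\end{Rem}

\end{document}
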